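\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LI}{\mathrm{L}}
\newcommand{\llim}{\varprojlim}
\newcommand{\llo}{\mathop{{\textstyle\varprojlim}^{1}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cz}{\overline{\{0\}}}

\title{A Milnor exact sequence for $E$-theory without suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

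\begin{abstract}
Carri\'on identified the closure of zero in $E(A,B)$ with a $\varprojlim^1$ group over a shape system of $SA\otimes\K$.
We show that any shape system $(A_n)$ of $A$ itself can be used, with $\cz\cong\llo E(A_n,SB)$, whenever $A$ is an inductive limit of algebras whose $E$-theory classes all come from $KK$-theory.
This covers nuclear algebras, algebras satisfying the UCT, and all suspensions, and it contains Carri\'on's identification as a special case.
For inductive limits of algebras with the lifting property the sequence becomes
\[
0\to\llo KK(A_n,SB)\to E(A,B)\to\llim KK(A_n,B)\to0 .
\]
We then show that the unsuspended statement is false for general $A$.
One counterexample is exact.
Another is $E$-equivalent to a commutative algebra and has uncountably many phantom classes, although the $\varprojlim^1$ term vanishes for every presentation of it as an inductive limit.
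\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be separable $C^*$-algebras.
The group $E(A,B)=[[SA\otimes\K,SB\otimes\K]]$ of Connes and Higson \cite{CH} was given a second-countable group topology by Carri\'on and Schafhauser \cite{CS}, in analogy with the topology on $KK(A,B)$ \cite{Dad05}.
The closure of zero $\cz\subseteq E(A,B)$ need not be trivial.
Its elements are called \emph{phantom} classes, and the Hausdorff quotient $E(A,B)/\cz$ is denoted $EL(A,B)$.

Descriptions of such subgroups by derived limits begin with Brown's work on $\mathrm{Ext}$ \cite{Brown}.
For $KK$-theory they were obtained by Schochet under the UCT \cite{Sch02}, and by Willett and Yu in general, using controlled $KK$-groups \cite{WY}.
For $E$-theory, recall that a \emph{shape system} for a separable $C^*$-algebra is an inductive system with that limit and with semiprojective connecting maps; one always exists \cite[Theorem~4.3]{Bla85}.
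Carri\'on \cite[Theorem~1.1]{Car} proved that every shape system $(C_n)$ for $SA\otimes\K$ gives an exact sequence
\begin{equation}\label{eq:carrion}
0\to\llo[C_n,S^2B\otimes\K]\to E(A,B)\to\llim[C_n,SB\otimes\K]\to0
\end{equation}
whose outer terms are $\cz$ and $EL(A,B)$.

The input to \eqref{eq:carrion} is not the one that is usually at hand.
Many algebras come with a natural shape system, but suspension destroys semiprojectivity, already for $C(\mathbb T)$.
On the other hand, every inductive system $(A_n)$ of separable algebras with limit $A$ has the classical Milnor sequence \cite[Proposition~7.2]{GHT}
\begin{equation}\label{eq:milnor}
0\to\llo E(A_n,SB)\to E(A,B)\xrightarrow{\ \Theta\ }\llim E(A_n,B)\to0,
\end{equation}
where $\Theta$ is given by restriction.
Its left-hand term is contained in $\cz$ \cite{CS}, and in general it is smaller, as constant systems show.
This paper is about the question of whether it equals $\cz$ when $(A_n)$ is a shape system for $A$ itself.

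For stabilized suspensions a positive answer follows from \cite{Car}.
For twice suspended stable algebras it also follows from the theorem of Bunke and D\"unzinger that semiprojective maps into such algebras are compact morphisms in $E$-theory \cite[Theorem~1.10]{BD24}.
Dadarlat studied the related relationship between semiprojective algebras and continuity of $KK$-theory \cite[Section~3]{Dad09}.
More recently, Bunke \cite{Bun} used unsuspended shape systems and group completions of representation spaces to describe $EL(A,B)$ for a class of algebras generated by the nuclear quasidiagonal ones.
Our first result is the following.

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be separable $C^*$-algebras and let $(A_n,\gamma_n)$ be any shape system for $A$.
\begin{enumerate}
\item\label{main:E}
Suppose that $A$ is an inductive limit of separable $C^*$-algebras $D$ for which $KK(D,B')\to E(D,B')$ is surjective for all separable $B'$.
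Then \eqref{eq:milnor} induces isomorphisms
\[
\cz\cong\llo E(A_n,SB)\qquad\text{and}\qquad EL(A,B)\cong\llim E(A_n,B).
\]
The second is a homeomorphism when the groups $E(A_n,B)$ are given the discrete topology.
\item\label{main:KK}
If $A$ is an inductive limit of separable $C^*$-algebras with the lifting property, then \eqref{main:E} applies, and the maps $KK(A_n,B)\to E(A_n,B)$ form a pro-isomorphism.
Thus there is an exact sequence
\[
0\to\llo KK(A_n,SB)\to E(A,B)\to\llim KK(A_n,B)\to0
\]
whose outer terms are $\cz$ and $EL(A,B)$.
\end{enumerate}
\end{theorem}

The hypotheses concern some presentation of $A$, and nothing further is required of the $A_n$.
Part~\eqref{main:E} applies to every algebra that satisfies the UCT.
Part~\eqref{main:KK} applies to every nuclear algebra and, by a result of Enders and Shulman \cite{ES}, to every suspension.
For $SA\otimes\K$ the towers in Theorem~\ref{thm:main} are pro-isomorphic to those in \eqref{eq:carrion}, so Carri\'on's identifications are a special case (Proposition~\ref{prop:compare}).

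One would like to have Theorem~\ref{thm:main}\eqref{main:E} with no hypothesis on $A$.
Our second result shows that this is impossible, and that no other choice of inductive system helps.

\begin{theorem}\label{thm:counter}
Below, inductive systems consist of separable $C^*$-algebras, and $\alpha_n\colon A_n\to A$ denotes the canonical map to the limit.
\begin{enumerate}
\item\label{counter:comm}
There is a separable $C^*$-algebra $A$, $E$-equivalent to $SM_{2^\infty}$, with the following properties.
The group $E(A,\C)$ is uncountable and equal to its closure of zero.
For every inductive system $(A_n)$ with limit $A$, the map $\alpha_n$ has a right inverse in $E$-theory for all large $n$.
In particular, $\llo E(A_n,SB)=0$ for every separable $B$.
\item\label{counter:exact}
There are a separable exact $C^*$-algebra $A$, a separable $C^*$-algebra $B$ and a class $x\in\cz\subseteq E(A,B)$ such that, for every inductive system $(A_n)$ with limit $A$, we have $\alpha_n^*x\neq0$ for all large $n$.
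In particular, $x\notin\llo E(A_n,SB)$.
\end{enumerate}
Both statements remain true when $A$ is replaced by $A\otimes\K$.
\end{theorem}

So the conclusion of Theorem~\ref{thm:main}\eqref{main:E} holds for nuclear algebras but can fail for exact ones.
It holds for algebras that are $KK$-equivalent to commutative ones, but can fail for algebras that are only $E$-equivalent to commutative ones.
For general $A$, the stabilization in $SA\otimes\K$ can be omitted and the suspension cannot.

The proof of Theorem~\ref{thm:main} rests on the fact that a Cuntz pair with small difference becomes trivial along a semiprojective map.
For Theorem~\ref{thm:counter} we encode infinitely many relations $x_k=2x_{k+1}$ between $K_1$-classes in a single homotopy of isometries over a tensor product $A\otimes_{\max}C^*(\Lambda)$.
One homotopy always lifts to a finite stage, and so an entire copy of $\Z[1/2]$ does.
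The isometry is made from a Kazhdan projection.
The use of these projections as $K$-theoretic obstructions is due to Skandalis \cite{Ska}; see also \cite{HLS}.
Comparing a Kazhdan projection with its image under a proper self-embedding of the group is an idea borrowed from the recent constructions of non-sofic and non-MF groups.
A related result, that $K$-theory does not preserve compact morphisms of the $E$-theory category, is proved in \cite{BD26}.

Section~\ref{sec:prelim} collects the results we use.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:milnor} and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.
Section~\ref{sec:compare} contains the comparison with \eqref{eq:carrion}, a Hausdorffness criterion, and consequences for $KK$-theory and compact morphisms.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Bla98} for $KK$-theory and $E$-theory.
Inductive systems are sequential.
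For a system $(A_n,\gamma_n)$ we write $\gamma_{m,n}\colon A_n\to A_m$ for the composite connecting maps and $\alpha_n$ for the maps to the limit.
Homotopy of $^*$-homomorphisms is written $\simeq$, and $[C,D]$ is the set of homotopy classes.
Products in $E$-theory are written as compositions.
The forced unitization of $C$ is $C^+$.

A $^*$-homomorphism $\alpha\colon A_0\to A$ of separable algebras is \emph{semiprojective} if, for every system $(B_m)$ with surjective connecting maps and every $\phi\colon A\to\varinjlim B_m$, the map $\phi\alpha$ lifts to some $B_m$.
A composition is semiprojective if one of its factors is.
In particular, the maps $\alpha_n$ of a shape system are semiprojective.
The following facts are Lemma~1.2, Lemma~2.5, Corollary~1.8, and Lemmas~2.2 and~2.7 of \cite{CS}, together with \cite[Corollary~3.2]{Bla85} for part~\eqref{sh:inj}.

\begin{theorem}\label{thm:shape}
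Let $\alpha\colon A_0\to A$ be semiprojective.
\begin{enumerate}
\item\label{sh:factor} $\alpha$ is a composition of two semiprojective maps.
\item\label{sh:surj} If $A=\varinjlim D_k$, then $\alpha$ is homotopic to a map that factors through some $D_k$.
\item\label{sh:inj} If $\phi,\psi\colon A\to B_m$ become homotopic in $\varinjlim B_m$, then $\phi\alpha$ and $\psi\alpha$ become homotopic at a finite stage.
\item\label{sh:close} There are a finite set $\mathcal G\subseteq A$ and $\delta>0$ such that any two $^*$-homomorphisms $\phi,\psi$ from $A$ to the same $C^*$-algebra that agree within $\delta$ on $\mathcal G$ satisfy $\phi\alpha\simeq\psi\alpha$.
\item\label{sh:as} For every asymptotic morphism $\phi$ defined on $A$, the class $[[\phi\alpha]]$ contains a $^*$-homomorphism.
If $\phi,\psi$ are $^*$-homomorphisms with $[[\phi]]=[[\psi]]$, then $\phi\alpha\simeq\psi\alpha$.
\end{enumerate}
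\end{theorem}

From \cite{CS} we also take the following properties of the topology.
The last is immediate from its definition \cite[Definition~2.3]{CS}.
Put $\N^\dagger=\N\cup\{\infty\}$.

\begin{theorem}\label{thm:top}
Let $A$ and $B$ be separable.
\begin{enumerate}
\item\label{top:group} $E(A,B)$ is a second-countable topological group, and the composition product is continuous.
\item\label{top:pimsner} {\rm(Pimsner's condition.)} $x_m\to x$ if and only if some $y\in E(A,C(\N^\dagger,B))$ has $y(m)=x_m$ for all $m$ and $y(\infty)=x$.
\item\label{top:basis} For every neighborhood $U$ of $0$ there are finitely many semiprojective maps $\sigma_i\colon C_i\to SA\otimes\K$ such that $x\in U$ whenever $x\circ\sigma_i=[[0]]$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:nbhd}
Let $(A_n)$ be any inductive system of separable algebras with limit $A$.
Every neighborhood of $0$ in $E(A,B)$ contains $\ker\alpha_n^*$ for some $n$.
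Hence $\bigcap_n\ker\alpha_n^*\subseteq\cz$.
\end{lemma}

\begin{proof}
Choose $\sigma_i$ as in Theorem~\ref{thm:top}\eqref{top:basis}.
By Theorem~\ref{thm:shape}\eqref{sh:surj}, for large $n$ all of them factor up to homotopy through $S\alpha_n\otimes\id_\K$.
So $\alpha_n^*x=0$ implies $x\circ\sigma_i=[[0]]$ for all $i$.
In a topological group, $\cz$ is the intersection of the neighborhoods of $0$.
\end{proof}

A separable $C^*$-algebra has the \emph{lifting property} (LP) if every completely positive contractive (c.p.c.) map from it to a quotient has a c.p.c.\ lift.
Separable nuclear algebras and $C^*(\mathbb F_\infty)$ have the LP, and the LP is preserved by tensoring with separable nuclear algebras; see \cite[Chapter~13]{BO} and \cite{Kir}.

\begin{theorem}\label{thm:LP}
Let $D$ be separable.
\begin{enumerate}
\item\label{lp:arv} The liftable c.p.c.\ maps from $D$ to a given quotient form a point-norm closed set \cite[Theorem~6]{Arv}.
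\item\label{lp:KK} If $D$ is $KK$-equivalent to an algebra with the LP, then $KK(D,B)\to E(D,B)$ is bijective for all separable $B$ \cite[Corollary~5.3]{DM}.
\item\label{lp:susp} $SD$ is an inductive limit of separable algebras with the LP \cite[Proposition~7.5]{ES}.
\end{enumerate}
\end{theorem}

Algebras satisfying the UCT are $KK$-equivalent to commutative ones \cite{RS}, so part~\eqref{lp:KK} applies to them.

Finally, a morphism $(q_n\colon G_n\to H_n)_n$ of towers of abelian groups is a \emph{pro-isomorphism} if for each $n$ there is $m\ge n$ such that $G_m\to G_n$ vanishes on $\ker q_m$ and $H_m\to H_n$ takes values in $q_n(G_n)$.
Pro-isomorphisms induce isomorphisms on $\llim$ and $\llo$, and they preserve the Mittag--Leffler condition.

\section{Open kernels and the Milnor sequence}\label{sec:milnor}

\subsection{Open kernels}

We isolate the property on which Theorem~\ref{thm:main}\eqref{main:E} depends.

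\begin{definition}
A separable $C^*$-algebra $A$ is \emph{tame} if the kernel of $\alpha^*\colon E(A,B)\to E(A_0,B)$ is open for every semiprojective $\alpha\colon A_0\to A$ and every separable $B$.
\end{definition}

\begin{proposition}\label{prop:tame-milnor}
The conclusion of Theorem~\ref{thm:main}\eqref{main:E} holds whenever $A$ is tame.
\end{proposition}

\begin{proof}
The subgroups $\ker\alpha_n^*$ are open, so by Lemma~\ref{lem:nbhd} they form a neighborhood basis at $0$.
Their intersection is therefore $\cz$.
It is also $\ker\Theta$, the left-hand term of \eqref{eq:milnor}.
Since $\Theta$ is onto, it maps $\ker\alpha_n^*$ onto the set of compatible sequences whose $n$th entry is zero.
These sets form a neighborhood basis at $0$ in the inverse limit of the discrete groups.
So $\Theta$ is continuous and open.
\end{proof}

The next lemma is close in spirit to the study of $KK$-stability in \cite[Section~3]{Dad09}.

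\begin{lemma}\label{lem:cuntz}
Let $\alpha\colon A_0\to A$ be semiprojective, let $B$ be separable, and let $y\in KK(A,c_0(\N,B))$ have components $y_m\in KK(A,B)$.
Then $\alpha^*y_m=0$ for all large $m$.
\end{lemma}

\begin{proof}
Represent $y$ by a Cuntz pair.
It consists of $^*$-homomorphisms $\phi_m,\psi_m\colon A\to M(B\otimes\K)$, $m\in\N$, such that $(\phi_m(a)-\psi_m(a))_m$ belongs to $c_0(\N,B\otimes\K)$ for each $a\in A$.
Put
\[
D_m=\{(b,a)\in M(B\otimes\K)\oplus A: b-\psi_m(a)\in B\otimes\K\}.
\]
This is a split extension of $A$ by $B\otimes\K$, with two sections $\Phi_m=(\phi_m,\id)$ and $\Psi_m=(\psi_m,\id)$.
The inclusion $j_m\colon B\otimes\K\to D_m$ is split injective in $KK$, and $(j_m)_*y_m=[\Phi_m]-[\Psi_m]$.
Since $\|\Phi_m(a)-\Psi_m(a)\|\to0$ for all $a$, Theorem~\ref{thm:shape}\eqref{sh:close} gives $\Phi_m\alpha\simeq\Psi_m\alpha$ for large $m$.
For these $m$ we have $(j_m)_*\alpha^*y_m=0$, and so $\alpha^*y_m=0$.
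\end{proof}

\begin{proposition}\label{prop:tame}
If $KK(A,B)\to E(A,B)$ is surjective for all separable $B$, then $A$ is tame.
Inductive limits of tame algebras are tame.
\end{proposition}

\begin{proof}
Let $\alpha\colon A_0\to A$ be semiprojective.
For the first claim, let $x_m\to0$ in $E(A,B)$.
By Pimsner's condition and exactness, the $x_m$ are the components of a class in $E(A,c_0(\N,B))$.
This class lifts to $KK$, so Lemma~\ref{lem:cuntz} shows that $\alpha^*x_m=0$ for large $m$.
By first countability, $\ker\alpha^*$ is a neighborhood of $0$, hence open.

Now let $A=\varinjlim D_k$ with each $D_k$ tame, and let $\beta_k\colon D_k\to A$ be the canonical maps.
Write $\alpha=\alpha''\alpha'$ with both factors semiprojective.
By Theorem~\ref{thm:shape}\eqref{sh:surj}, $\alpha''\simeq\beta_kf$ for some $k$ and $f$.
Then $\alpha^*=(f\alpha')^*\circ\beta_k^*$.
Here $\beta_k^*$ is continuous, and $(f\alpha')^*$ has open kernel because $f\alpha'$ is a semiprojective map into $D_k$.
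\end{proof}

\subsection{Passing to Kasparov groups}

To prove part~\eqref{main:KK} we interleave the shape system with algebras that have the LP.
The use of quasicentral approximate units below follows Loring and Shulman \cite{LS}, and the lemma is related to the proof of the LP for soft tori in \cite{ES}.

We recall Kasparov's form of the Stinespring construction.
If $\kappa\colon D\to Q$ is c.p.c.\ and $Q$ is unital, there is a representation $\sigma$ of $D$ on a Hilbert $Q$-module $Q\oplus\mathcal E$ whose compression to the first summand is $\kappa$.
If $e$ is the projection onto that summand, then
\begin{equation}\label{eq:stine}
\|[e,\sigma(a)]\|^2=\|\kappa(a^2)-\kappa(a)^2\|\qquad(a=a^*\in D).
\end{equation}

\begin{lemma}\label{lem:soft}
A separable $C^*$-algebra $D$ with the LP is the limit of a system $(Z_j)$ of separable algebras with the LP such that each canonical map $Z_j\to D$ is semiprojective.
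\end{lemma}

\begin{proof}
Choose increasing finite sets $F_j$ of self-adjoint elements whose union is dense in the self-adjoint part of $D$.
Let $W_j$ be the universal $C^*$-algebra generated by a homomorphic image of $D$ and a projection $e$, subject to $\|[e,a]\|\le1/j$ for $a\in F_j$.
Let $Z_j\subseteq W_j$ be generated by $eDe$.
In $\varinjlim W_j$ the projection $e$ commutes with $D$, and $eae\mapsto a$ identifies $\varinjlim Z_j$ with $D$.

\emph{The map $Z_j\to D$ is semiprojective.}
Let $(B_m)$ have surjective connecting maps and let $\phi\colon D\to\varinjlim B_m$ be a $^*$-homomorphism.
Lift $\phi$ to a c.p.c.\ map into $B_1$ and let $\kappa_m\colon D\to B_m$ be the induced maps.
For large $m$ we have $\|\kappa_m(a^2)-\kappa_m(a)^2\|\le j^{-2}$ for $a\in F_j$.
By \eqref{eq:stine}, the dilation of $\kappa_m$ over $B_m^+$ is then a representation of $W_j$.
It restricts to a $^*$-homomorphism $Z_j\to B_m$ with $eae\mapsto\kappa_m(a)$, which is the required lift.

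\emph{The algebra $W=W_j$ has the LP.}
Let $q\colon Q\to W^+$ be a unital surjection with $Q=C^*(\mathbb F_\infty)$.
Since $Q$ has the LP, it is enough to lift the inclusion $W\to W^+$ to a c.p.c.\ map into $Q$.
Lift $D\to W^+$ to a c.p.c.\ map and dilate it to a representation $\sigma$ on $Q\oplus\mathcal E$.
Let $q_*\colon\mathcal L(Q\oplus\mathcal E)\to\mathcal L(W^+\oplus(\mathcal E\otimes_qW^+))$ be the $^*$-homomorphism induced by $q$.
By \eqref{eq:stine}, the summand $W^+$ reduces $q_*\sigma$.
Choose a self-adjoint contraction $h_0\in Q$ lifting $2e-1$, and put $h=h_0\oplus1$.
Then $q_*(h)^2=1$, and $\|q_*[h,\sigma(a)]\|\le2/j$ for $a\in F_j$.

Let $(u_\lambda)$ be a quasicentral approximate unit for $\ker q_*$.
Fix $0<c<1$ and put
\[
k_\lambda=c(1-u_\lambda)^{1/2}h(1-u_\lambda)^{1/2},\qquad
\Sigma_\lambda=\begin{pmatrix}k_\lambda&(1-k_\lambda^2)^{1/2}\\(1-k_\lambda^2)^{1/2}&-k_\lambda\end{pmatrix}.
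\]
Each $\Sigma_\lambda$ is a self-adjoint unitary.
For $a\in F_j$ we have $\limsup\|[k_\lambda,\sigma(a)]\|\le2c/j$.
Since $h^2-1\in\ker q_*$, we also have $k_\lambda^2-c^2(1-u_\lambda)^2\to0$, so $(1-k_\lambda^2)^{1/2}$ asymptotically commutes with $\sigma(a)$.
For large $\lambda$, therefore, $a\mapsto\sigma(a)\oplus\sigma(a)$ and $e\mapsto(1+\Sigma_\lambda)/2$ define a representation of $W$.
Compressing it to the first copy of $Q$ gives a c.p.c.\ map $\psi_c\colon W\to Q$.
Now $q_*(k_\lambda)=c\,q_*(h)$, so the image of $\Sigma_\lambda$ under $q_*$ tends to $q_*(h)\oplus(-q_*(h))$ as $c\to1$.
Hence $q\psi_c$ converges pointwise to the inclusion $W\to W^+$, and Theorem~\ref{thm:LP}\eqref{lp:arv} provides a lift.

\emph{The algebra $Z_j$ has the LP.}
It equals $eIe$, where $I$ is the ideal generated by $D$, so it is hereditary in $W$.
If $(v_i)$ is an approximate unit of $Z_j$ and $\phi$ is a c.p.c.\ map from $Z_j$ to a quotient, then the maps $w\mapsto\phi(v_iwv_i)$ are defined on $W$ and hence lift.
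Their restrictions to $Z_j$ converge to $\phi$, so $\phi$ lifts as well.
\end{proof}

\begin{lemma}\label{lem:interleave}
Let $A$ be an inductive limit of separable algebras with the LP and let $(A_n,\gamma_n)$ be a shape system for $A$.
For each $n$ there are $m>n$, a separable algebra $Z$ with the LP, a semiprojective map $f\colon A_n\to Z$ and a $^*$-homomorphism $g\colon Z\to A_m$ with $gf\simeq\gamma_{m,n}$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:shape}\eqref{sh:surj} three times.
First, $\alpha_{n+2}\simeq\beta f_1$, where $f_1\colon A_{n+2}\to D$, $\beta\colon D\to A$, and $D$ has the LP.
Second, $f_1\gamma_{n+1}\simeq\zeta f_2$, where $\zeta\colon Z\to D$ is one of the maps in Lemma~\ref{lem:soft} and $f_2\colon A_{n+1}\to Z$.
Third, $\beta\zeta$ is semiprojective, so $\beta\zeta\simeq\alpha_mg$ for some $m>n$ and $g\colon Z\to A_m$.
Then $gf_2$ and $\gamma_{m,n+1}$ become homotopic in $A$.
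Put $f=f_2\gamma_n$.
By Theorem~\ref{thm:shape}\eqref{sh:inj}, $gf\simeq\gamma_{m,n}$ after increasing $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~\eqref{main:E} follows from Propositions~\ref{prop:tame-milnor} and~\ref{prop:tame}.
It applies in the situation of part~\eqref{main:KK} by Theorem~\ref{thm:LP}\eqref{lp:KK}.
By Lemma~\ref{lem:interleave}, for each $n$ there is $m$ such that $\gamma_{m,n}^*$ factors, compatibly in both theories, through the isomorphism $KK(Z,B)\cong E(Z,B)$.
So the maps $KK(A_n,B)\to E(A_n,B)$ form a pro-isomorphism.
The same holds for $SB$, and we may substitute $KK$ for $E$ in the outer terms of \eqref{eq:milnor}.
\end{proof}

\section{The counterexamples}\label{sec:counter}

In this section all tensor products are maximal.
The functor $-\otimes R$ is exact and commutes with inductive limits, so $K_*(-\otimes R)$ is a continuous functor that factors through $E$-theory.
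We write $\sim$ for Murray--von Neumann equivalence of projections in matrix algebras.

\subsection{Divisible classes at a finite stage}

For a unital $C^*$-algebra $C$, let $\LI(C)$ be the set of left invertible square matrices over $C$, modulo homotopy through such matrices and the identification of $x$ with $x\oplus1$.
It is an abelian monoid under direct sum.
It is functorial for unital $^*$-homomorphisms, and $\LI(M_d(C))=\LI(C)$.

\begin{lemma}\label{lem:monoid}
The classes of invertible matrices form a submonoid of $\LI(C)$ that is canonically isomorphic to $K_1(C)$.
If $x+y\in K_1(C)$, then $x\in K_1(C)$.
The functor $\LI$ commutes with unital inductive limits.
\end{lemma}

\begin{proof}
For a left invertible matrix $x$, the projection $1-x(x^*x)^{-1}x^*$ depends continuously on $x$, is additive under direct sums, and vanishes exactly when $x$ is invertible.
So a path of left invertible matrices that contains an invertible one consists of invertible matrices, and a direct sum is invertible only if its summands are.
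This proves the first two claims.

Left invertibility of $x$ is equivalent to invertibility of $x^*x$.
It is thus an open condition, and an element of a finite stage that satisfies it in the limit satisfies it at a later stage.
Applying this to approximations of matrices and of paths of matrices proves continuity, exactly as for $K_1$.
\end{proof}

Let $\T=C^*(s)$ be the Toeplitz algebra and let $\T_0$ be the kernel of the character $s\mapsto1$.
Then $\K\subseteq\T_0$, and $\T_0$ is $KK$-contractible.
Given a separable $C^*$-algebra $T$ and an ideal $J\subseteq T$, put
\begin{equation}\label{eq:A}
A=(T\otimes\T_0)/(J\otimes\K).
\end{equation}
Since $T\otimes\T_0$ is contractible in $E$-theory, the class $\eta\in E(A,SJ)$ of this extension is invertible.
For any $R'$ it induces, up to sign, the index map $K_1(A\otimes R')\to K_0(J\otimes R')$.

\begin{proposition}\label{prop:divisible}
Let $R$ and $R'$ be unital $C^*$-algebras and let $\iota\colon R\to M_d(R)$ and $\varepsilon\colon R\to R'$ be unital $^*$-homomorphisms.
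Suppose that $P\in T\otimes R$ is a projection such that
\begin{equation}\label{eq:P}
P\sim(\id\otimes\iota)(P)\oplus(\id\otimes\iota)(P)
\quad\text{and}\quad
P_0\coloneqq(\id\otimes\varepsilon)(P)\in J\otimes R'.
\end{equation}
Let $(A_n)$ be any inductive system whose limit is the algebra $A$ in \eqref{eq:A}.
Then for all large $n$ there is a homomorphism $\varphi\colon\Z[1/2]\to K_1(A_n\otimes R')$ with
\[
\eta_*(\alpha_n)_*\varphi(1)=\pm[P_0]\in K_0(J\otimes R').
\]
\end{proposition}

\begin{proof}
For a projection $Q$ in a matrix algebra over $T\otimes R$, the matrix
\[
V(Q)=1+Q\otimes(s-1)
\]
over $(T\otimes\T_0)^+\otimes R$ is an isometry, with $1-V(Q)V(Q)^*=Q\otimes(1-ss^*)$.
It depends continuously on $Q$, respects direct sums, and satisfies $V(0)=1$.
Equivalent projections are homotopic in a larger matrix algebra, so the class of $V(Q)$ depends only on the equivalence class of $Q$.

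Let $v\in\LI(A^+\otimes R)$ be the class of the image of $V(P)$.
Write $\iota_*$ and $\varepsilon_*$ for the maps on $\LI$ induced by $\id\otimes\iota$ and $\id\otimes\varepsilon$.
The first condition in \eqref{eq:P} gives $v=2\iota_*v$.
The second says that the image of $V(P_0)$ in $A^+\otimes R'$ is unitary.
Thus $\varepsilon_*v$ lies in $K_1(A\otimes R')\subseteq K_1(A^+\otimes R')$, and its index is $-[P_0]$.

By continuity of $\LI$ and of $K_1$, for all large $n$ the class $v$ lifts to a class $w\in\LI(A_n^+\otimes R)$ with
\[
w=2\iota_*w\qquad\text{and}\qquad\varepsilon_*w\in K_1(A_n^+\otimes R').
\]
Fix such an $n$ and put $x_k=\varepsilon_*\iota_*^kw\in\LI(A_n^+\otimes R')$ for $k\ge0$.
Then $x_k=2x_{k+1}$ for every $k$.
Since $x_0\in K_1(A_n^+\otimes R')$, Lemma~\ref{lem:monoid} and induction show that every $x_k$ lies in this group.
Define $\varphi(2^{-k})$ to be the component of $x_k$ in the direct summand $K_1(A_n\otimes R')$.
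Then $\varphi$ is a homomorphism and $(\alpha_n)_*\varphi(1)=\varepsilon_*v$.
\end{proof}

\subsection{A self-similar Kazhdan projection}

We now construct data satisfying \eqref{eq:P}.
If $G$ is a discrete group with property~(T), we write $p_G\in C^*(G)$ for its Kazhdan projection.
In every unitary representation it acts as the projection onto the invariant vectors.

Let $\Z_2$ and $\mathbb Q_2$ be the $2$-adic integers and numbers.
The group $\Gamma_0=\Z^3\rtimes SL_3(\Z)$ is finitely presented and has property~(T) \cite[Example~1.7.4]{BHV}.
It acts by affine maps on $X=\Z_2^3$.
By \cite[Theorem~1.1]{OW}, every finitely presented group is the quotient of a torsion-free hyperbolic group by a normal subgroup with property~(T).
So there is a torsion-free hyperbolic group $\Gamma$ with property~(T) that maps onto $\Gamma_0$.
We let $\Gamma$ act on $X$ through $\Gamma_0$.

Let $M\cong\Z^4$ be the additive group of functions
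\[
m\colon X\to\Z_2,\qquad m(\xi)=m_0+2\langle m',\xi\rangle\qquad(m_0\in\Z,\ m'\in\Z^3).
\]
The action $\gamma m=m\circ\gamma^{-1}$ preserves $M$ and the parity of $m_0$.
Put $\Lambda=M\rtimes\Gamma$.
The constant function $z=1$ is central in $\Lambda$.

\begin{lemma}\label{lem:T}
$\Lambda$ has property~{\rm(T)}.
\end{lemma}

\begin{proof}
We have $\Lambda/\langle z\rangle=\Z^3\rtimes\Gamma$, where $\Gamma$ acts through a surjection onto $SL_3(\Z)$.
Relative property~(T) for the abelian factor of a semidirect product depends only on the image of the acting group in the automorphism group of that factor \cite{CT}.
So $(\Z^3\rtimes\Gamma,\Z^3)$ has relative property~(T).
Since $\Gamma$ has property~(T), so does $\Lambda/\langle z\rangle$.

The coinvariants of $M/\Z z$ under $\Gamma$ vanish, and the translations show that $2z$ is of the form $\gamma m-m$.
Hence $\Lambda$ has finite abelianization.
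A central extension of a property~(T) group has property~(T) if its abelianization is finite \cite[Theorem~1.7.11]{BHV}.
\end{proof}

The construction takes the following input:
\begin{itemize}
\item a separable unital $C^*$-algebra $Y$ containing $C(X)$ unitally, with a unitary representation $v$ of $\Gamma$ in $Y$ that implements the action on $C(X)$;
\item a unitary representation $w$ of $\Gamma$ in a separable unital $C^*$-algebra $R'$;
\item an ideal $I\subseteq Y$ such that $q\coloneqq(v\otimes w)(p_\Gamma)$ belongs to $I\otimes R'$.
\end{itemize}

\begin{lemma}\label{lem:data}
For such input there are $T$, $J$, $R$, $\iota$, $\varepsilon$ and $P$ as in Proposition~\ref{prop:divisible}, with $J\cong I\otimes M_{2^\infty}\otimes\K$, such that $[P_0]$ corresponds to $[q\otimes1\otimes e_{11}]$.
If $Y=C(X)\rtimes_r\Gamma$ with its canonical unitaries $v_\gamma$, then $T$ is exact.
\end{lemma}

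\begin{proof}
\emph{The algebra $T$.}
The endomorphism $\theta(m,\gamma)=(2m,\gamma)$ of $\Lambda$ is injective, and its image has index $16$.
Let $\chi$ be the character of $\mathbb Q_2$ with kernel $\Z_2$ and $\chi(2^{-n})=e^{2\pi i/2^n}$.
For $n\in\Z$ define a unitary representation of $\Lambda$ in $Y$ by
\[
\rho_n(m,\gamma)=\chi(2^{-n}m(\,\cdot\,))\,v_\gamma .
\]
Then $\rho_n\theta=\rho_{n-1}$.
Put $\pi=(\rho_n)_n\colon\Lambda\to\ell^\infty(\Z,Y)$, and let $\tau$ be the shift $\tau(f)_n=f_{n-1}$, so that $\tau\pi=\pi\theta$.
Let $\mathcal Y\subseteq\ell^\infty(\Z,Y)$ be generated by $c_0(\Z,Y)$ and the unitaries $\tau^k\pi(g)$, for $k\in\Z$ and $g\in\Lambda$.

Let $F=M_{2^\infty}\otimes\K$ and $e=1\otimes e_{11}\in F$.
Choose an automorphism $\beta$ of $F$ that induces multiplication by $2$ on $K_0(F)$, so that $\beta(e)\sim e\oplus e$.
Define
\[
T=(\mathcal Y\otimes F)\rtimes_{\tau\otimes\beta}\Z,\qquad
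J=(c_0(\Z,I)\otimes F)\rtimes_{\tau\otimes\beta}\Z .
\]
Then $J\cong I\otimes F\otimes\K(\ell^2\Z)$, and the copy of $I\otimes F$ at the site $n=1$ is a rank-one corner.

Suppose that $Y=C(X)\rtimes_r\Gamma$.
Then $\mathcal Y$ is generated by the unitaries $v_\gamma$ and a $\Gamma$-invariant unital commutative subalgebra $\mathcal C\subseteq\ell^\infty(\Z,C(X))$.
Each coordinate map $\mathcal C\to C(X)$ is equivariant, so $\mathcal Y$ is a quotient of $\mathcal C\rtimes_r\Gamma$.
Hyperbolic groups are exact, and exactness passes to quotients and to reduced crossed products by exact groups \cite{BO}.
Hence $\mathcal Y$ and $T$ are exact.

\emph{The first condition in \eqref{eq:P}.}
Let $R=C^*(\Lambda)$, with canonical unitaries $u_g$.
Put
\[
Q=(\pi\otimes u)(p_\Lambda),\qquad Q'=(\pi\theta\otimes u)(p_\Lambda)
\]
in $\mathcal Y\otimes R$, and let $P$ be the image of $Q\otimes e$ in $T\otimes R$.
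Conjugation by the unitary that implements $\tau\otimes\beta$ gives
\[
P\sim Q'\otimes\beta(e)\sim(Q'\otimes e)\oplus(Q'\otimes e).
\]
It therefore suffices to find $\iota$ with $(\id\otimes\iota)(Q)\sim Q'$, and we take for $\iota$ induction from $\theta(\Lambda)$.

Explicitly, choose representatives $c_1=1,c_2,\dots,c_{16}$ for $\Lambda/\theta(\Lambda)$ and write $gc_j=c_{gj}\,\theta(h(g,j))$.
Define $\iota\colon R\to M_{16}(R)$ by
\[
\iota(u_g)=\sum_je_{gj,j}\otimes u_{h(g,j)} .
\]
Represent $\mathcal Y\otimes R$ faithfully on a Hilbert space.
The range of $(\id\otimes\iota)(Q)$ consists of the tuples $(\zeta_j)_j$ such that
\begin{equation}\label{eq:frob}
\zeta_{gj}=(\pi(g)\otimes u_{h(g,j)})\zeta_j\qquad\text{for all }g\text{ and }j.
\end{equation}
Taking $j=1$ and $g=c_i$ gives $\zeta_i=(\pi(c_i)\otimes1)\zeta_1$.
Taking $j=1$ and $g\in\theta(\Lambda)$ shows that $\zeta_1$ is in the range of $Q'$.
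Conversely, these two conditions imply \eqref{eq:frob}, by the definition of $h(g,j)$.
Thus $(\id\otimes\iota)(Q)=yQ'y^*$, where $y$ is the isometric column with entries $\frac14\pi(c_j)\otimes1$.

\emph{The second condition in \eqref{eq:P}.}
Define $\varepsilon\colon R\to R'$ by $\varepsilon(u_{(m,\gamma)})=(-1)^{m_0}w_\gamma$.
Let $\delta_1\in c_0(\Z,Y)$ be the unit at the site $n=1$.
It is a central projection of $\mathcal Y$, with $\delta_1\mathcal Y=Y$.
We compute $(\pi\otimes\varepsilon)(p_\Lambda)$ on the two summands of $\mathcal Y\otimes R'$.

We have $\pi(z)=(\chi(2^{-n}))_n$ and $\varepsilon(u_z)=-1$.
The closure of $\{\chi(2^{-n}):n\ne1\}$ does not contain $-1$.
So on the summand given by $1-\delta_1$, the element $z$ has no invariant vectors, and $p_\Lambda$ maps to zero.
On the summand given by $\delta_1$, the subgroup $M$ acts trivially, because $\chi(m(\xi)/2)=(-1)^{m_0}$.
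There $p_\Lambda$ maps to $(v\otimes w)(p_\Gamma)=q$.
Hence $P_0$ is $q\otimes e$ placed at the site $n=1$, and it lies in $J\otimes R'$.
\end{proof}

\subsection{The two algebras}

In both parts of the proof, $A$ is given by \eqref{eq:A} and Lemma~\ref{lem:data}, and $(A_n)$ is an arbitrary system with limit $A$.
We take $n$ large enough for Proposition~\ref{prop:divisible} to apply.

\begin{proof}[Proof of Theorem~\ref{thm:counter}\eqref{counter:comm}]
Let $v$ be the representation of $\Gamma$ on $L^2(X)$, for Haar measure.
Put $I=\K(L^2(X))$, and let $Y$ be generated by $I$, $C(X)$ and $v(\Gamma)$.
Take $R'=\C$.
Since $\Z^3$ is dense in $X$, the projection $q$ is the rank-one projection onto the constants, and so $q\in I$.
We obtain $J\cong M_{2^\infty}\otimes\K$, with $[P_0]=1\in\Z[1/2]=K_0(J)$.
In particular, $A$ is $E$-equivalent to $SM_{2^\infty}$.

Apply \eqref{eq:milnor} to $SM_{2^\infty}=\varinjlim SM_{2^k}$.
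Since $E(SM_{2^k},\C)=0$, we get
\[
E(SM_{2^\infty},\C)\cong\llo(\Z\xleftarrow{\,2\,}\Z\xleftarrow{\,2\,}\cdots)\cong\Z_2/\Z,
\]
and by Lemma~\ref{lem:nbhd} all these classes are phantom.
Composition with $\eta$ is a homeomorphism, so the same is true of $E(A,\C)$.

The algebra $SJ$ is nuclear and satisfies the UCT, with $K_0(SJ)=0$ and $K_1(SJ)=\Z[1/2]$.
So some $y\in E(SJ,A_n)$ induces the homomorphism $\varphi$ of Proposition~\ref{prop:divisible}.
The class $\eta\circ\alpha_n\circ y\in E(SJ,SJ)=KK(SJ,SJ)$ acts as $\pm\id$ on $K$-theory, and is therefore invertible \cite[Proposition~7.3]{RS}.
Hence $\alpha_n$ has a right inverse in $E$-theory.
It follows that $\alpha_n^*$ is injective on $E(A,B)$ for every $B$, and the left-hand term of \eqref{eq:milnor} vanishes.
\end{proof}

For the exact example we need a substitute for the rank of $q$.
It comes from Skandalis's argument \cite{Ska}.
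Put $X_k=(\Z/2^k\Z)^3$ and $Y_k=C(X_k)\rtimes_r\Gamma$.
Let $\lambda$ be the regular representation of $\Gamma$, and let $q_k\in Y_k\otimes C_r^*(\Gamma)$ be the image of $p_\Gamma$ under $\gamma\mapsto v_\gamma\otimes\lambda_\gamma$.

\begin{lemma}\label{lem:index}
For each $k$ there is a homomorphism $K_0(Y_k\otimes C_r^*(\Gamma))\to\Z$ that sends $[q_k]$ to $1$.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of $C_r^*(\Gamma)\otimes C_r^*(\Gamma)\to C_r^*(\Gamma\times\Gamma)$.
Since $\Gamma$ is hyperbolic, the left-right representation on $\ell^2\Gamma$ maps $N$ into the compact operators \cite[Section~5.3]{BO}.
This gives a homomorphism $K_0(N)\to\Z$ that sends the class of a projection to its rank.

Hyperbolic groups satisfy the Baum--Connes conjecture with coefficients \cite{Laf}, and hence so does $\Gamma\times\Gamma$ \cite{CE}.
The assembly map factors through $K_*(C^*(\Gamma\times\Gamma))$, so $K_*(C_r^*(\Gamma)\otimes C_r^*(\Gamma))\to K_*(C_r^*(\Gamma\times\Gamma))$ is split surjective.
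Thus $K_0(N)$ is a direct summand of $K_0(C_r^*(\Gamma)\otimes C_r^*(\Gamma))$, and the rank homomorphism extends to the latter group.

Let $\sigma_k$ be the permutation representation of $\Gamma$ on $\ell^2X_k$.
Map $Y_k$ to $M_{8^k}\otimes C_r^*(\Gamma)$ by $f\mapsto f\otimes1$ and $v_\gamma\mapsto\sigma_k(\gamma)\otimes\lambda_\gamma$.
Then $q_k$ is sent to $(\sigma_k\otimes\lambda\otimes\lambda)(p_\Gamma)$.
This projection lies in $M_{8^k}(N)$, because a multiple of the regular representation has no invariant vectors.
Its rank is the dimension of the space of invariant vectors in $\ell^2X_k\otimes\ell^2\Gamma$, with $\Gamma$ acting on itself by conjugation.
The nontrivial conjugacy classes of a non-elementary torsion-free hyperbolic group are infinite, and $\Gamma$ is transitive on $X_k$.
So the rank is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}\eqref{counter:exact}]
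Take $Y=I=C(X)\rtimes_r\Gamma=\varinjlim Y_k$, and let $w=\lambda$ in $R'=C_r^*(\Gamma)$.
Then $T$ is exact, and so is the quotient $A$ of $T\otimes\T_0$.
We have $J=\varinjlim J_k$ with $J_k=Y_k\otimes M_{2^k}\otimes\K$.
Under $K_0(J_k\otimes R')\cong K_0(Y_k\otimes R')$, the classes $2^k[q_k]$ are compatible with the connecting maps and represent $[P_0]$.

Let $\mu\colon\bigoplus_kSJ_k\to SJ\otimes\K$ be the $^*$-homomorphism that maps the $k$th summand canonically into the $k$th diagonal corner.
The Puppe sequence of $\mu$ and Bott periodicity give a separable algebra $B$ and a class $\delta\in E(SJ,B)$ such that
\[
E\Big(Z,\bigoplus_kSJ_k\Big)\xrightarrow{\ \mu_*\ }E(Z,SJ)\xrightarrow{\ \delta_*\ }E(Z,B)
\]
is exact for every separable $Z$.
Since $\delta\circ\mu=0$, the class $\delta$ restricts to zero on every $SJ_k$.
By Lemma~\ref{lem:nbhd} it is phantom, and hence so is $x=\delta\circ\eta\in E(A,B)$.

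Suppose that $\alpha_n^*x=0$.
Then $\eta\circ\alpha_n=\mu\circ y$ for some $y\in E(A_n,\bigoplus_kSJ_k)$.
With $\varphi$ as in Proposition~\ref{prop:divisible}, the element
\[
y_*\varphi(1)\in\bigoplus_kK_0(J_k\otimes R')
\]
is divisible by every power of $2$, and $\mu_*$ sends it to $\pm[P_0]$.
Add its finitely many nonzero components at a common stage $k$.
This gives an element of $K_0(J_k\otimes R')$ that is divisible by every power of $2$ and represents $\pm[P_0]$.
After increasing $k$, it equals $\pm2^k[q_k]$.
Applying Lemma~\ref{lem:index}, we find that the integer $2^k$ is divisible by every power of $2$, which is absurd.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:counter}]
Let $A$ be either algebra and let $(A'_m)$ have limit $A\otimes\K$.
Choose a shape system for $A$ and an index $n$ for which the relevant conclusion holds.
The composition of $\alpha_n$ with the corner embedding $A\to A\otimes\K$ is semiprojective.
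So it factors up to homotopy through $A'_m$ for all large $m$.
The corner embedding is invertible in $E$-theory, so the conclusion passes to $A'_m\to A\otimes\K$.
\end{proof}

\section{Naturality and comparisons}\label{sec:compare}

The sequences in Theorem~\ref{thm:main} are natural in $B$, since all the maps involved are.
They are identified with $0\to\cz\to E(A,B)\to EL(A,B)\to0$, so they do not depend on the shape system, and through this identification they are natural in $A$ as well.

\begin{proposition}[Comparison with Carri\'on's sequence]\label{prop:compare}
Let $A$ and $B$ be separable, put $C=SA\otimes\K$ and $D=SB\otimes\K$, and let $(C_n,\gamma_n)$ be a shape system for $C$.
Then the maps $[C_n,D]\to E(C_n,D)$ form a pro-isomorphism.
Consequently, Theorem~\ref{thm:main} for the pair $(C,D)$ gives
\[
\cz\cong\llo[C_n,S^2B\otimes\K]\qquad\text{and}\qquad EL(A,B)\cong\llim[C_n,SB\otimes\K].
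\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:shape}\eqref{sh:as}, the maps $[C_n,D]\to[[C_n,D]]$ form a pro-isomorphism.
We compare $[[C_n,D]]$ with $E(C_n,D)$.
If $Z_1$ and $Z_2$ are stabilized suspensions, then $[[Z_1,Z_2]]\to E(Z_1,Z_2)$ is bijective, being the suspension isomorphism.

For separable $Z$, put $Z'=S^2Z\otimes\K$.
Let $b_Z\in[[Z',Z\otimes\K]]$ be the Bott asymptotic morphism and $j_Z\colon Z\to Z\otimes\K$ the corner embedding.
Both are natural in $Z$ and invertible in $E$-theory.
Since $C$, $C'$ and $C\otimes\K$ are stabilized suspensions, there is $\kappa\in[[C,C']]$ with $b_C\circ\kappa=j_C$.

Fix $n$.
By Theorem~\ref{thm:shape}\eqref{sh:as} and~\eqref{sh:surj}, the restriction of $\kappa$ to $C_{n+3}$ lifts to a $^*$-homomorphism $f\colon C_{n+3}\to C'_m$ for some $m\geq n+3$.
The restriction of $b_{C_m}\circ f$ to $C_{n+2}$ is the class of a $^*$-homomorphism, which becomes asymptotically homotopic to $j_{C_m}\gamma_{m,n+2}$ in $C\otimes\K$.
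Restrict twice more and use Theorem~\ref{thm:shape}\eqref{sh:as} and~\eqref{sh:inj}.
After increasing $m$, we get
\[
b_{C_m}\circ f\circ\gamma_{n+3,n}=j_{C_m}\circ\gamma_{m,n}\quad\text{in }[[C_n,C_m\otimes\K]].
\]
Since $D$ is stable, $j_{C_m}^*\colon[[C_m\otimes\K,D]]\to[[C_m,D]]$ is bijective.
So $\gamma_{m,n}^*$ factors, compatibly in both theories, through the bijection $[[C'_m,D]]\cong E(C'_m,D)$.
This proves the first claim.

Theorem~\ref{thm:main} applies to $C$ by Theorem~\ref{thm:LP}\eqref{lp:susp}.
The isomorphism $E(A,B)\cong E(C,D)$ is a homeomorphism by Pimsner's condition.
The first claim, for $B$ and for $SB$, now gives the two isomorphisms.
\end{proof}

In the same way, Theorem~\ref{thm:main}\eqref{main:KK} applied to $(SA,SB)$ shows that $\cz\cong\llo KK(C_n,S^2B)$ for arbitrary separable $A$ and $B$ and any shape system $(C_n)$ of $SA$.

\begin{corollary}\label{cor:ML}
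Let $A$ be an inductive limit of separable algebras with the LP, let $(A_n)$ be a shape system for $A$, and let $B$ be separable.
Then $E(A,B)$ is Hausdorff if and only if the tower $(KK(A_n,SB))_n$ is Mittag--Leffler.
\end{corollary}

\begin{proof}
In the factorization of Lemma~\ref{lem:interleave}, $Z$ is tame.
So $f^*\colon E(Z,SB)\to E(A_n,SB)$ has open kernel, and by second countability it has countable image.
The towers $(E(A_n,SB))_n$ and $(KK(A_n,SB))_n$ are therefore pro-isomorphic to a tower of countable groups.
For towers of countable groups, $\llo$ vanishes if and only if the Mittag--Leffler condition holds \cite{Gray}.
Now apply Theorem~\ref{thm:main}.
\end{proof}

Without any hypothesis on $A$, a shape system of $A$ still detects the phantom classes that come from the $\varprojlim^1$ term of Willett and Yu.

\begin{proposition}[Comparison with $KK$-theory]\label{prop:KK}
Let $A$ and $B$ be separable and let $(A_n)$ be a shape system for $A$.
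The map $KK(A,B)\to E(A,B)$ sends the closure of zero in $KK(A,B)$ into the subgroup $\llo E(A_n,SB)$.
\end{proposition}

\begin{proof}
If $x$ is in the closure of zero in $KK(A,B)$, then the constant sequence $x$ converges to $0$.
By Pimsner's condition for $KK$ \cite[Theorem~3.5]{Dad05} and split exactness, some class in $KK(A,c_0(\N,B))$ has all its components equal to $x$.
Lemma~\ref{lem:cuntz} gives $\alpha_n^*x=0$ for every $n$.
\end{proof}

Thus, for the algebra in Theorem~\ref{thm:counter}\eqref{counter:comm}, none of the uncountably many nonzero classes in $E(A,\C)$ comes from the closure of zero in $KK(A,\C)$.

\begin{corollary}
There is a semiprojective $^*$-homomorphism that is not weakly compact in the $E$-theory category, in the sense of \cite{BD24}.
So the hypothesis on the codomain in \cite[Theorem~1.10(2)]{BD24} cannot be removed.
\end{corollary}

\begin{proof}
Take a shape system for the algebra $A$ in Theorem~\ref{thm:counter}\eqref{counter:comm}.
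In the $E$-theory category, $A$ is the colimit of the objects $SM_{2^k}$.
A weakly compact morphism into $A$ factors through one of them, so its image in $K_1(A)=\Z[1/2]$ is cyclic.
But $\alpha_n$ is surjective on $K_1$ for large $n$.
\end{proof}

\begin{remark}
The hypotheses of Theorem~\ref{thm:main} are sufficient conditions, and we do not have an intrinsic characterization of the tame algebras.
We also do not know whether a counterexample can be both exact and $E$-equivalent to a commutative $C^*$-algebra.
\end{remark}

\end{document}
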